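\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fk}{\mathfrak}
\newcommand{\cl}{\mathcal}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Resonances and residue operators for\\ semisimple symmetric spaces}
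\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $-\Box$ be the Laplace--Beltrami operator of a semisimple symmetric space $X$ of any rank and signature. We prove that the resolvent $(\Box-z)^{-1}:C_c^\infty(X)\to\cl D'(X)$ continues analytically to the universal cover of the complement of a discrete set of rational numbers. At these points every branch has a convergent expansion in half-integer powers and logarithms, and the singular coefficients define representations of finite length. In rank one the continuation is meromorphic on a double cover.

For pseudo-Riemannian hyperbolic spaces we determine all resonances and residue representations, also on vector bundles and on de Sitter and Anti-de Sitter space. This extends work of Frahm--Spilioti and corrects their list of resonances when $\rho$ is an integer.
\end{abstract}

{\noindent\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 43A85; Secondary: 22E46, 58J50.}

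\section*{Introduction}

Let $X$ be a pseudo-Riemannian manifold whose Laplace--Beltrami operator $-\Box$ is essentially self-adjoint. Viewed as an operator $C_c^\infty(X)\to\cl D'(X)$, the resolvent
$$ R(z)=(\Box-z)^{-1}\qquad(\IM z>0) $$
can often be continued across the spectrum. The singularities of the continuation are the \emph{resonances} of $X$. For Riemannian symmetric spaces of rank one they were found by Miatello--Will~\cite{MW} and Hilgert--Pasquale~\cite{HP}. In higher rank, Mazzeo--Vasy~\cite{MV} and Strohmaier~\cite{Str} continued $R(z)$ up to certain half lines, on which one meets the poles of the Plancherel density. Hilgert--Pasquale--Przebinda~\cite{HPP} crossed these half lines for most spaces of rank two.

Outside the Riemannian setting, the closest result is due to Frahm--Spilioti~\cite{FS}. They obtained a meromorphic continuation for functions on the hyperbolic spaces
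$$ \U(p,q;\F)/\big(\U(1;\F)\times\U(p-1,q;\F)\big)\qquad(\F=\R,\C,\mathbb H,\mathbb O), $$
all of which have rank one, and they proposed the extension to vector bundles.\\

In this paper we treat all semisimple symmetric spaces $X=G/H$. Here $G$ is a connected semisimple linear Lie group, $H$ is open in the fixed point group of an involution, and the metric comes from the Killing form. We write $\N=\{0,1,2,\ldots\}$.

\begin{thmalph}[see Theorems~\ref{thm:cont} and \ref{thm:length}]\label{thm:A}
There is an integer $n_0\geq1$ such that the following holds for $S=\frac1{n_0}\Z$.
\begin{enumerate}
\item The resolvent $R(z):C_c^\infty(X)\to\cl D'(X)$ continues holomorphically along every path in $\C\setminus S$ that starts in the upper half plane.
\item Near $z_0\in S$, every branch has, for some $n\in\N$, a convergent expansion
\begin{equation}\label{eq:exp}
R(z)=\sum_{l=0}^n\sum_{j\geq-n}R_{j,l}\,(z-z_0)^{j/2}\log^l(z-z_0).\tag{$*$}
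\end{equation}
\item The operators $R_{j,l}$ are $G$-equivariant. Unless $l=0$ and $j\in2\N$, the image of $R_{j,l}$ is a representation of finite length.
\end{enumerate}
\end{thmalph}

To our knowledge this is new even for Riemannian symmetric spaces of general rank. The covering cannot be taken finite in general: logarithms occur in even rank~\cite{Str}, and infinitely many branch points occur in rank two~\cite{HPP}. In low rank it simplifies.

\begin{thmalph}[see Corollary~\ref{cor:rank1}]\label{thm:B}
If $X$ has split rank one, then $R(z)$ is meromorphic on the Riemann surface of a family of square roots $\sqrt{z-\tau}$. If $X$ is non-compact of rank one, then $\widetilde R(\zeta)=R(\rho^2+\zeta^2)$ extends meromorphically to $\zeta\in\C$, where $\rho^2$ is the bottom of the continuous spectrum.
\end{thmalph}

The second statement contains the continuation theorem of \cite{FS}. It also covers the non-isotropic spaces of rank one, such as $\mathrm{SL}(n,\R)/\mathrm{GL}(n-1,\R)$ and $F_{4(4)}/\mathrm{Spin}(4,5)$.

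Now let $X$ be a hyperbolic space with $p\geq2$ and $q\geq1$. Put $d=\dim_\R\F$ and $\rho=\frac{d(p+q)}2-1$. We consider the bundle given by the irreducible representation of $\U(1;\F)$ with highest weight $k$ (with $k=0$ if $\F=\mathbb O$), and set
$$ Z_k=\rho+dq+k+2\Z,\qquad Z_k'=-\rho-k-2\N. $$

\begin{thmalph}[see Theorem~\ref{thm:hyp}]\label{thm:C}
On this bundle $\widetilde R(\zeta)$ is meromorphic on $\C$. Its poles are the points $\zeta=is$ with $s$ as follows.
\begin{enumerate}
\item If $\rho\in\Z$, there are simple poles at $s\in Z_k$.
\item If $\rho\notin\Z$ and $p$ is odd, there are simple poles at $s\in Z_k\cup Z_k'$.
\item If $\rho\notin\Z$ and $p$ is even, there are double poles at $s\in Z_k'$ and simple poles at $s\in Z_k\setminus Z_k'$.
\end{enumerate}
\end{thmalph}

We also identify all the residue representations. For $\F=\R$, the cases $k=0,1$ together describe de Sitter space ($q=1$) and Anti-de Sitter space ($p=2$). For $k=0$ and $\rho\notin\Z$ we recover the list of \cite{FS}. For $\rho\in\Z$ our answer is different: every eigenvalue is mirrored by a resonance, and every residue representation is infinite-dimensional. Remark~\ref{rem:FS} gives an elementary example. For spaces other than the hyperbolic ones we do not determine which points of $S$ are actually singular.\\

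The proof of Theorem~\ref{thm:A} starts from the Plancherel formula of Delorme~\cite{Del98} and van den Ban--Schlichtkrull~\cite{BS}. There are two difficulties. First, infinitely many series of representations can contribute at a given energy, so we need estimates that are uniform in the inducing discrete series and in the $K$-types. We derive them from a functional equation obtained by tensoring with a finite-dimensional representation. This technique is due to Vogan--Wallach (see \cite{Wal}), van den Ban~\cite{Ban92} and Carmona--Delorme~\cite{CD}; our contribution is the uniformity. Second, the spectral density is an integral over a sphere, which runs into infinitely many polar hyperplanes. Instead of computing residues we deform the sphere, in the spirit of Leray~\cite{Ler} and Pham~\cite{Pham}.

Two related papers concern Lorentzian spaces. Roby~\cite{Rob} found the resonances of the continuous part of the resolvent on three-dimensional Anti-de Sitter space. Derezi\'nski--Ga\ss~\cite{DG} computed the resolvent kernel of de Sitter space.

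\section{Semisimple symmetric spaces}

We fix notation and recall some structure theory; see \cite{Ban05} for details.

\subsection{Invariant differential operators}

Let $\sigma$ be the involution defining $X=G/H$ and let $x_0=eH$. Choose a Cartan involution $\theta$ commuting with $\sigma$, with fixed point group $K$. Write $\fk g=\fk h+\fk q=\fk k+\fk p$ for the eigenspace decompositions. The Killing form and its bilinear extensions are denoted by $\langle\cdot,\cdot\rangle$, and Hermitian inner products by $(\cdot,\cdot)$. We have $\Box=-\Omega$, where $\Omega$ is the Casimir element, and $\Box$ is essentially self-adjoint on $C_c^\infty(X)$ by \cite{Ban87}.

The \emph{rank} of $X$ is the dimension of a Cartan subspace $\fk b\subseteq\fk q$. Extend $\fk b$ to a Cartan subalgebra $\fk j$ and choose compatible positive systems. Let $\rho_{\fk b}$ and $\rho_{\fk b}+\rho_0$ be the half sums of the positive roots of $\fk b$ and $\fk j$; then $\rho_0\perp\fk b^*$. A linear form is \emph{rational} if it lies in the $\mathbb Q$-span of the roots. For the infinitesimal character $\lambda\in\fk j_\C^*$ the Casimir eigenvalue is $\omega(\lambda)=\langle\lambda,\lambda\rangle-|\rho_{\fk b}+\rho_0|^2$.

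The algebra $\D(X)$ of invariant differential operators is isomorphic to the algebra of Weyl group invariant polynomials on $\fk b_\C^*$. Let $\chi_\lambda$ be the character given by evaluation at $\lambda$. We normalize it so that $\D(X)$ acts by $\chi_{\mu+\rho_{\fk b}}$ on the finite-dimensional subrepresentation of $C^\infty(X)$ with highest weight $\mu$. The center $Z(\fk g)$ of $U(\fk g)$ acts on $\chi_\lambda$-eigenfunctions by the infinitesimal character $\lambda+\rho_0$.

The symbol $\|\cdot\|_*$ stands for a continuous seminorm on $C_c^\infty(X)$ that may change from line to line. A family of operators $T(z):C_c^\infty(X)\to\cl D'(X)$ is \emph{holomorphic} if $(T(z)f,g)$ is holomorphic and bounded by $\|f\|_*\|g\|_*$, locally uniformly in $z$.

\subsection{Parabolic subgroups}

Let $\fk a_{\fk q}\subseteq\fk p\cap\fk q$ be maximal abelian. Its dimension is the \emph{split rank}. We consider $\sigma\theta$-stable parabolic subgroups $P=MAN$ containing $\exp\fk a_{\fk q}$. Here $MA=P\cap\theta P$, the space $\fk a$ is the intersection of $\fk a_{\fk q}$ with the center of $\fk m+\fk a$, and $\fk m\perp\fk a$. Put $X_P=M/(M\cap H)$. We take $\fk b=\fk b_M\oplus\fk a$ with $\fk b_M$ a Cartan subspace of $\fk m\cap\fk q$.

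Let $\rho_P\in\fk a^*$ be the half sum of the roots in $\fk n$. The map $(n,a,m)\mapsto nam\cdot x_0$ identifies $N\times A\times X_P$ with an open subset of $X$, on which
\begin{equation}\label{eq:measure}
dx=a^{-2\rho_P}\,dn\,da\,dm.
\end{equation}
The closed dominant cone $C_P\subseteq\fk a^*$ contains $\rho_P$ in its interior. It is generated by the $\rho_{P'}$ for the $\sigma\theta$-stable parabolic subgroups $P'\supseteq P$.

Let $e_{P'}\in\bigwedge\fk g$ span the top exterior power of $\fk n_{P'}$. Since $\sigma\fk n_{P'}$ is the opposite nilradical, $\langle e_{P'},\sigma e_{P'}\rangle\neq0$. Hence
$$ \Delta_{P'}(g\cdot x_0)=\frac{\langle g^{-1}e_{P'},\sigma(g^{-1}e_{P'})\rangle}{\langle e_{P'},\sigma e_{P'}\rangle} $$
is a smooth function on $X$, and
\begin{equation}\label{eq:Delta}
\Delta_{P'}(nam\cdot x_0)=a^{-4\rho_{P'}}.
\end{equation}

\section{Harmonic analysis on $X$}

We recall the Plancherel formula and prove uniform estimates for its ingredients.

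\subsection{Discrete series and Plancherel factors}

The discrete series representations $\delta$ of $X_P$ have finite multiplicity in $L^2(X_P)$. Each isotypic component is an orthogonal sum of joint eigenspaces of $\D(X_P)$, with characters $\chi_\Lambda$, $\Lambda\in\fk b_{M,\C}^*$. We use two known facts.

First, \emph{all these $\Lambda$ lie in one lattice of rational linear forms}. This follows from the description of the discrete series by Oshima--Matsuki~\cite{OM}; see also \cite{KKOS}.

The second fact concerns the \emph{Plancherel factor} $\mu_\delta(\nu)$, $\nu\in\fk a_\C^*$. It is the inverse of the scalar obtained by composing the standard intertwining operators from $\Ind_P^G(\delta\otimes e^\nu)$ to $\Ind_{\theta P}^G(\delta\otimes e^\nu)$ and back. Embed $\delta$ into a principal series of $M$. The product formula for intertwining operators and the formulas in real rank one (see \cite{KS}, \cite[Chapter 10]{Wal}, and \cite[Section 7]{Del02} for this reduction) give
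\begin{equation}\label{eq:mu}
\mu_\delta(\nu)=c\prod_\beta\langle\beta,\lambda_\delta+\nu\rangle\prod_\alpha t_\alpha\big(\langle\alpha^\vee,\lambda_\delta+\nu\rangle\big).
\end{equation}
Here $\beta$ runs through the roots in $\fk n_\C$ of a maximally split Cartan subalgebra of $\fk m+\fk a$, and $\alpha$ runs through the real ones among them. The form $\lambda_\delta$ represents the infinitesimal character of $\delta$. Each $t_\alpha(x)$ is $\tan\frac{\pi x}2$ or $\cot\frac{\pi x}2$, and $c$ belongs to a finite set independent of $\delta$.

We collect all joint eigenspaces with the same character $\chi_\Lambda$ and the same function $\mu_\delta$ into one closed $M$-invariant subspace $V\subseteq L^2(X_P)$. We call $V$ a \emph{block} and write $\Lambda_V$ and $\mu_V$ for its data. By \eqref{eq:mu}, the number of blocks with given $\Lambda$ is bounded. Hence
\begin{equation}\label{eq:count}
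\#\{V:|\Lambda_V|\leq t\}=O\big((1+t)^{\dim\fk b}\big).
\end{equation}
The \emph{thresholds} $\tau_V=|\rho_{\fk b}|^2-|\Lambda_V|^2$ are rational numbers with bounded denominators. Only finitely many blocks have their threshold above a given number.

\subsection{The Fourier transform}

Let $U_P$ be the set of $\nu\in\fk a_\C^*$ such that $-\RE\nu-\rho_P$ lies in the interior of $C_P$. For $\nu\in U_P$ and $f\in C_c^\infty(X)$ put
$$ \cl H_\nu f(g)(m)=\int_A\int_Na^{\nu-\rho_P}f(gnam\cdot x_0)\,dn\,da\qquad(g\in G,\ m\in X_P). $$
For a closed invariant subspace $V\subseteq L^2(X_P)$, let $I(V,\nu)$ be the space of smooth $\phi:G\to V$ with $\phi(gman)=a^{-\nu-\rho_P}m^{-1}\cdot\phi(g)$.

\begin{lem}\label{lem:base}
The map $\cl H_\nu:C_c^\infty(X)\to I(L^2(X_P),\nu)$ is equivariant and holomorphic in $\nu\in U_P$. If $\RE\nu$ stays bounded, then $\|\cl H_\nu f(k)\|_{L^2}\leq\|f\|_*$ uniformly in $\nu$ and $k\in K$.
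\end{lem}

\begin{proof}
By \eqref{eq:Delta}, $|a^{\nu+\rho_P}|$ is a product of non-negative powers of the functions $\Delta_{P'}$. It is therefore bounded when $nam\cdot x_0$ stays in a compact set. So \eqref{eq:measure} gives $\|\cl H_\nu f(k)\|_{L^1}\leq\|f\|_*$. The transformation rule and the equivariance follow by changes of variables. They show that the same bound holds for all derivatives along $M$ and $G$. The smooth vectors of $L^1(X_P)$ embed continuously into $L^\infty(X_P)$ by \cite{KSS}, and hence into $L^2(X_P)$.
\end{proof}

For a block $V$, let $\cl F_{V,\nu}f\in I(V,\nu)$ be the composition of $\cl H_\nu f$ with the orthogonal projection onto $V$. By the construction of the Harish-Chandra homomorphism,
\begin{equation}\label{eq:eigen}
\cl F_{V,\nu}(Df)=\chi_{\Lambda_V+\nu}(D)\,\cl F_{V,\nu}f\qquad(D\in\D(X)).
\end{equation}
In particular $\Box$ corresponds to multiplication by $\tau_V-\langle\nu,\nu\rangle$.

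\begin{prop}\label{prop:uniform}
The function $\cl F_{V,\nu}f(k)$ extends meromorphically to $\nu\in\fk a_\C^*$. There is a finite set $\cl B\subseteq\fk a^*$ of non-zero rational forms with the following property. For every $T>0$ there are $n\in\N$ and, for each block $V$, a product $q_V$ of at most $n$ factors $\langle\beta,\nu\rangle-j$ with $\beta\in\cl B$ and $j\in\Z$, such that $q_V(\nu)\cl F_{V,\nu}f(k)$ is holomorphic for $|\RE\nu|<T$ and
$$ \|q_V(\nu)\cl F_{V,\nu}f(k)\|\leq(1+|\Lambda_V|+|\nu|)^n\|f\|_*. $$
The seminorm is independent of $V$, $\nu$ and $k\in K$.
\end{prop}

The proof is given in Appendix~\ref{app:A}.

\subsection{The Plancherel formula}

\begin{thm}[\cite{Del98,BS}]\label{thm:planch}
There are a finite family $\cl P$ of $\sigma\theta$-stable parabolic subgroups and constants $c_P>0$ such that, for $f\in C_c^\infty(X)$,
$$ \|f\|_{L^2}^2=\sum_{P\in\cl P}c_P\sum_V\int_{i\fk a^*}\int_K\|\cl F_{V,\nu}f(k)\|^2\,dk\ \mu_V(\nu)\,d\nu. $$
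\end{thm}

Let us explain how this form is read off from the literature (see \cite[Section 10]{Ban05}). The formula is usually stated with the normalized $H$-fixed distribution vectors $j^\circ$. These are the vectors $j$ of \cite{CD} composed with the inverse of a standard intertwining operator, and removing that operator produces the factor $\mu_V$. The vectors $j$ are indexed by the open double cosets $PvH$; we list each $v^{-1}Pv$ as a separate member of $\cl P$. In the range of convergence, pairing with $j$ is the integral $\cl H_\nu$ followed by the projection onto an isotypic component. The passage from $K$-finite to arbitrary $f$ is by density and Proposition~\ref{prop:uniform}.

Identify $\fk a^*$ with Euclidean space $\R^r$. Write $Q(\xi)=\xi\cdot\xi$ for the complex quadratic form on $\C^r$. For $f,g\in C_c^\infty(X)$ define the meromorphic function
$$ \Theta_V(\xi)=c_P\,\mu_V(i\xi)\int_K\big(\cl F_{V,i\xi}f(k),\cl F_{V,i\bar\xi}\,g(k)\big)\,dk. $$
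Since $C_c^\infty(X)$ is a core for $\Box$, Theorem~\ref{thm:planch} and \eqref{eq:eigen} give
\begin{equation}\label{eq:res}
(R(z)f,g)=\sum_VJ_V(z-\tau_V),\qquad J_V(w)=\int_{\R^r}\frac{\Theta_V(\xi)}{Q(\xi)-w}\,d\xi.
\end{equation}
The sum runs over the blocks of all $P\in\cl P$. For $P=G$ we have $r=0$ and $J_V(w)=-\Theta_V/w$.

Enlarge $\cl B$ so that the poles of \eqref{eq:mu} also lie on hyperplanes $\langle\beta,\nu\rangle\in\Z$ with $\beta\in\cl B$. Let $\cl A$ be the locally finite family of hyperplanes
$$ \{\xi\in\C^r:\beta\cdot\xi=ij\}\qquad(\beta\in\cl B,\ j\in\Z\setminus\{0\}). $$

\begin{prop}\label{prop:Theta}
\begin{enumerate}
\item For each $V$ and each closed ball $B\subseteq\C^r$ there is a product $q$ of affine functions defining members of $\cl A$ such that, for all $f$ and $g$, the function $q\Theta_V$ is holomorphic near $B$ and bounded by $\|f\|_*\|g\|_*$ on $B$.
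\item There is $\varepsilon>0$ such that, for every $n$ and uniformly in $V$,
$$ |\Theta_V(\xi)|\leq(1+|\Lambda_V|)^{-n}\|f\|_*\|g\|_*\qquad(|\IM\xi|\leq\varepsilon). $$
\end{enumerate}
\end{prop}

\begin{proof}
Consider a tube $|\IM\xi|<T$. By Proposition~\ref{prop:uniform} and \eqref{eq:mu}, multiplying $\Theta_V$ by a bounded number of factors $\beta\cdot\xi-ij$ with $j\in\Z$ gives a holomorphic function. It is bounded by $(1+|\Lambda_V|+|\xi|)^{n_1}\|f\|_*\|g\|_*$, with $n_1$ independent of $V$. By Theorem~\ref{thm:planch}, $\Theta_V$ is integrable on $\R^r$. So it has no pole along a hyperplane $\beta\cdot\xi=0$.

Superfluous factors can be removed by the following consequence of the maximum principle in one variable. If $h$ is holomorphic on the ball of radius $\eta$ about $\xi_0$, then for every $c\in\C$
$$ |h(\xi_0)|\leq(\eta|\beta|)^{-1}\sup_{|\xi-\xi_0|<\eta}|(\beta\cdot\xi-c)h(\xi)|. $$
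This proves (1). Choose $\varepsilon$ so that the tube $|\IM\xi|\leq2\varepsilon$ meets no member of $\cl A$. Removing all the factors gives
$$ |\Theta_V(\xi)|\leq(1+|\Lambda_V|+|\xi|)^{n_1}\|f\|_*\|g\|_*\qquad(|\IM\xi|\leq\varepsilon). $$
The homogeneous Weyl group invariants of positive degree have no common zero other than $0$. Hence there are finitely many $D_i\in\D(X)$ with $(1+|\lambda|)^{n+n_1}\leq\sum_i|\chi_\lambda(D_i)|$ for all $\lambda$. Applying the last estimate to the functions $D_if$ and using \eqref{eq:eigen} proves (2).
\end{proof}

\section{Analytic continuation}

For $r\geq1$, polar coordinates give
\begin{equation}\label{eq:D}
J_V(w)=\int_0^\infty\frac{D_V(t)}{t-w}\,dt,\qquad D_V(w)=\tfrac12w^{\frac r2-1}\int_{S^{r-1}}\Theta_V(\sqrt w\,\eta)\,d\eta.
\end{equation}
We first continue $D_V$ and then sum over $V$.

\subsection{Deformation of spheres}

A \emph{flat} is $\C^r$ or a non-empty intersection of members of $\cl A$. Each flat has the form $L=p_L+W_\C$, with a subspace $W\subseteq\R^r$ and a point $p_L\in iW^\perp$. Put
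$$ w_L=Q(p_L)=-|p_L|^2,\qquad\Sigma=\{w_L:L\text{ a flat}\}. $$
Since $\cl B$ is finite and rational, $\Sigma$ consists of non-positive rational numbers with bounded denominators. It contains $0$.

\begin{lem}\label{lem:field}
There is a smooth map $v:Q^{-1}(\C\setminus\Sigma)\to\C^r$ which is tangent to every member of $\cl A$ and satisfies
$$ dQ(v)=1,\qquad|v|\leq\dist(Q,\Sigma)^{-1/2}. $$
\end{lem}

\begin{proof}
The conditions are convex, so by a partition of unity it suffices to construct $v$ near a given point $\xi_0$. Let $L$ be the smallest flat containing $\xi_0$, and write $\xi_0=p_L+\eta$ with $\eta\in W_\C$. Then
$$ |\eta|^2\geq|Q(\eta)|=|Q(\xi_0)-w_L|\geq\dist(Q(\xi_0),\Sigma)>0. $$
Put $v(\xi)=\bar\eta/(2\xi\cdot\bar\eta)$. Then $dQ(v)=1$ and $|v(\xi_0)|=1/(2|\eta|)$. Moreover $v$ takes values in $W_\C$, so it is tangent to all members of $\cl A$ through $\xi_0$. No other member meets a small neighborhood of $\xi_0$.
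\end{proof}

Let $\gamma$ be a smooth path in $\C\setminus\Sigma$. A solution of $\xi'(t)=\gamma'(t)v(\xi(t))$ starting in $Q^{-1}(\gamma(0))$ satisfies $Q(\xi(t))=\gamma(t)$. It has bounded speed, so it exists along the whole path. The flow preserves each member of $\cl A$, and therefore the complement of their union.

For $w>0$ let $\Gamma_w$ be the real sphere $\{Q=w\}$, which avoids $\cl A$. Transporting it by the flow, we obtain along every path in $\C\setminus\Sigma$ a continuous family of compact cycles $\Gamma_w\subseteq Q^{-1}(w)\setminus\bigcup\cl A$. For $\phi$ holomorphic near these cycles put
$$ \Pi[\phi](w)=\int_{\Gamma_w}\phi\,\frac{d\xi}{dQ}. $$
By Leray's residue formula \cite{Ler,Pham}, $\Pi[\phi]$ is holomorphic in $w$, and for every holomorphic vector field $E$
\begin{equation}\label{eq:parts}
\frac d{dw}\Pi[\phi\cdot EQ]=\Pi[\dv(\phi E)].
\end{equation}
For $w>0$ we have $D_V=\Pi[\Theta_V]$. By Proposition~\ref{prop:Theta}(1), it follows that \emph{$D_V$ continues along every path in $\C\setminus\Sigma$, with local bounds $\|f\|_*\|g\|_*$.}

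To describe its singularities, let $\cl N_n$ be the space of multivalued germs
$$ x^{-n-1}\sum_{l=0}^na_l(x^{1/2})\log^lx\qquad(a_l\text{ holomorphic at }0). $$
A term $x^{j/2}\log^lx$ is called \emph{singular} unless $l=0$ and $j\in2\N$.

\begin{lem}\label{lem:local}
Fix $w_0\in\Sigma$ and a branch of $D_V$ near $w_0$. As a function of $x=w-w_0$, it lies in $\cl N_n$ for some $n$ independent of $f$ and $g$. For each singular term there is an ideal of finite codimension in $\C[\xi]$, independent of $f$ and $g$, such that the coefficient of this term in $\Pi[h\Theta_V]$ vanishes for all $h$ in the ideal.
\end{lem}

The proof is given in Appendix~\ref{app:B}.

\subsection{The resolvent}

\begin{lem}\label{lem:tail}
Let $T>0$. If $T'$ is large, then $\sum_{\tau_V\leq-T'}J_V(z-\tau_V)$ extends from the upper half plane to a holomorphic family on the disc $|z|<T$.
\end{lem}

\begin{proof}
The sum is the Cauchy transform of a measure on $\R$ of total variation at most $\|f\|_{L^2}\|g\|_{L^2}$. For $T'>3T$, this measure has on $[-2T,2T]$ the density $\sum D_V(t-\tau_V)$, summed over the blocks with $\tau_V\leq-T'$ and $r\geq1$.

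If $|z|<3T$ and $T'$ is large, then $|\IM\sqrt{z-\tau_V}|\leq\varepsilon$ for all these blocks. By \eqref{eq:D}, Proposition~\ref{prop:Theta}(2) and \eqref{eq:count}, the density extends holomorphically to $|z|<3T$, with bound $\|f\|_*\|g\|_*$. It remains to replace the interval $[-2T,2T]$ in the Cauchy integral by the lower semicircle.
\end{proof}

Choose $n_0$ so that $S=\frac1{n_0}\Z$ contains $\tau_V+\Sigma$ for every block $V$. For $r=0$ we put $\Sigma=\{0\}$.

\begin{thm}\label{thm:cont}
The resolvent continues holomorphically along every path in $\C\setminus S$ that starts in the upper half plane. Near $z_0\in S$ every branch has an expansion \eqref{eq:exp} with continuous operators $R_{j,l}:C_c^\infty(X)\to\cl D'(X)$.
\end{thm}

\begin{proof}
A given path stays in some disc. By Lemma~\ref{lem:tail} only finitely many terms of \eqref{eq:res} need to be considered, and those with $r=0$ are rational functions.

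Let $r\geq1$. The function $J_V$ is holomorphic on $\C\setminus[0,\infty)$. Its continuation across $(0,\infty)$ is $J_V+2\pi iD_V$ from above and $J_V-2\pi iD_V$ from below. So $J_V$ continues along every path in $\C\setminus\Sigma$. Each branch is the original $J_V$ plus a finite sum of branches of $\pm2\pi iD_V$, and Lemma~\ref{lem:local} applies to the latter.

The original $J_V$ is holomorphic at every $w_0<0$, so only $w_0=0$ remains. By \eqref{eq:D}, $w^{1-r/2}D_V(w)$ is holomorphic at $0$. Comparing jumps across $(0,\infty)$, we find for $0<\arg w<2\pi$ that
\begin{equation}\label{eq:zero}
J_V(w)\equiv\begin{cases}\pi iD_V(w)&\text{for $r$ odd,}\\-D_V(w)\log w&\text{for $r$ even,}\end{cases}
\end{equation}
modulo functions holomorphic at $0$. This proves \eqref{eq:exp}. The coefficients are recovered from finitely many branches by linear algebra and Cauchy's formula, so they are continuous in $f$ and $g$.
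\end{proof}

\begin{coro}\label{cor:rank1}
If $X$ has split rank one, then $R(z)$ is meromorphic on the Riemann surface of the functions $\sqrt{z-\tau_V}$, where $V$ runs through the blocks with $r=1$. If $X$ is non-compact of rank one and $\rho=|\rho_{\fk b}|$, then $R(\rho^2+\zeta^2)$ extends meromorphically to $\C$.
\end{coro}

\begin{proof}
In split rank one we have $r\leq1$. For $r=1$, the function $J_V(\zeta^2)$ continues from $\IM\zeta>0$ to $\IM\zeta<0$, across either real half axis, as
$$ J_V(\zeta^2)+\frac{\pi i}\zeta\big(\Theta_V(\zeta)+\Theta_V(-\zeta)\big). $$
Together with \eqref{eq:zero}, this shows that it is meromorphic on $\C$. Now apply Lemma~\ref{lem:tail}. In rank one, $r=1$ forces $\fk b_M=0$, and hence $\tau_V=\rho^2$.
\end{proof}

\section{Resonances and residue representations}

\subsection{The general case}

\begin{thm}\label{thm:length}
The operators $R_{j,l}$ in \eqref{eq:exp} are $G$-equivariant. If $R_{j,l}$ is the coefficient of a singular term, then the $K$-finite vectors in its image form a $(\fk g,K)$-module of finite length.
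\end{thm}

\begin{proof}
Equivariance passes from $R(z)$ to its continuations and to their coefficients. By Lemma~\ref{lem:tail}, only finitely many blocks contribute to a singular coefficient. Replacing $f$ by $Zf$ with $Z\in Z(\fk g)$ multiplies $\Theta_V$ by the polynomial $\chi_{\Lambda_V+i\xi}(Z)$. By Lemma~\ref{lem:local} and \eqref{eq:zero}, there is therefore an ideal of finite codimension in $Z(\fk g)$ whose elements satisfy $ZR_{j,l}=R_{j,l}Z=0$.

The $K$-finite distributions on $X$ annihilated by such an ideal are smooth and form an admissible module \cite[Section 3]{Ban87}. An admissible module annihilated by such an ideal has finite length.
\end{proof}

\subsection{Hyperbolic spaces}

Let $p\geq2$ and $q\geq1$, and first let $\F\neq\mathbb O$. The hyperbolic space is $X=\widetilde X/\U(1;\F)$, where
$$ \widetilde X=\{(\cosh t\,y_1,\sinh t\,y_2):t\geq0,\ y_1\in S^{dp-1},\ y_2\in S^{dq-1}\}\subseteq\F^{p+q}. $$
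The hyperboloid $\widetilde X$ is a symmetric space of rank one for $\mathrm{SO}_0(dp,dq)$. We scale the metric so that $t$ is arc length; then $\rho=\frac{d(p+q)}2-1$.

We label the irreducible representations of $\U(1;\F)$ by $k$. They are $\operatorname{sgn}^k$ with $k\in\{0,1\}$ for $\F=\R$, the characters $u\mapsto u^{\pm k}$ for $\F=\C$, and the representation of dimension $k+1$ for $\F=\mathbb H$. Sections of the associated bundle over $X$ are equivariant vector-valued functions on $\widetilde X$. On them we use the operator $\Box$ of $\widetilde X$. It differs from the connection Laplacian by a constant, which vanishes for $k=0$. For $\F=\mathbb O$ we have $(p,q)=(2,1)$ and take $k=0$.

In all cases $\widetilde R(\zeta)$ is meromorphic on $\C$, by Corollary~\ref{cor:rank1} applied to $\widetilde X$, or to $X$ if $\F=\mathbb O$. The \emph{residue representation} at a pole is the image of the leading Laurent coefficient. We describe it by its $K$-finite vectors.

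Let $\cl Y_{\ell,m}$ be the space of equivariant functions of $(y_1,y_2)$ that are spherical harmonics of degree $\ell$ in $y_1$ and $m$ in $y_2$. For $\F=\mathbb O$, see \cite[Chapter 3.9]{Kos}. If $\cl Y_{\ell,m}\neq0$, then $\ell+m\in k+2\N$. Since $p\geq2$, we have $\cl Y_{\ell,0}\neq0$ for all $\ell\in k+2\N$.

Sections $F(t)Y$ with $Y\in\cl Y_{\ell,m}$ span a dense subspace of the test sections. On them $\Box$ acts by
$$ -\frac1{A(t)}\frac d{dt}A(t)\frac d{dt}-\frac{\ell(\ell+dp-2)}{\cosh^2t}+\frac{m(m+dq-2)}{\sinh^2t}, $$
where $A(t)=\cosh^{dp-1}t\,\sinh^{dq-1}t$ (see \cite{Far,Kos}). Write $\zeta=is$ and put
$$ a(s)=\tfrac12(s+\rho+\ell+m),\qquad b(s)=\tfrac12(s-\rho+dq+m-\ell),\qquad c=m+\tfrac{dq}2. $$
The theory of Jacobi functions \cite[Section 2]{Koo} gives two eigenfunctions with eigenvalue $\rho^2-s^2$:
\begin{align*}
\Psi_s(t)&=\sinh^mt\,\cosh^\ell t\ {}_2F_1(a,a-s;c;-\sinh^2t),\\
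\Phi_s(t)&=\sinh^mt\,\cosh^{\ell-2a}t\sum_{j\geq0}\frac{\gamma_j(s)}{j!}\cosh^{-2j}t,\qquad\gamma_j(s)=\frac{\Gamma(a+j)\Gamma(b+j)}{\Gamma(1+s+j)}.
\end{align*}
The first is regular at $t=0$ and is entire and even in $s$. The second is $O(e^{-(\RE s+\rho)t})$ at infinity.

\begin{lem}\label{lem:Green}
On sections of type $(\ell,m)$, the order of the pole of $\widetilde R(is)$ at $s_0$ is the largest order of a pole of the functions $\gamma_j$ at $s_0$. If there is a pole, its leading coefficient has image $\Psi_{s_0}\cl Y_{\ell,m}$.
\end{lem}

\begin{proof}
We have $a+b-(1+s)=c-1$. The behavior of ${}_2F_1(a,b;1+s;x)$ as $x\to1$ therefore gives the Wronskian
$$ A\cdot(\Psi_s'\Phi_s-\Psi_s\Phi_s')=2\Gamma(c). $$
Let $\RE s>0$ and $s\notin\R$. The resolvent maps a test section to a smooth vector of $L^2$, whose radial part is regular at $0$ and square integrable. So its kernel with respect to $A(t)\,dt$ is
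$$ G_s(t,t')=\frac{\Psi_s(\min(t,t'))\,\Phi_s(\max(t,t'))}{2\Gamma(c)}. $$
Frobenius' method at $t=0$ gives a solution $\Xi_s$, entire in $s$, whose Wronskian with $\Psi_s$ is also $2\Gamma(c)$. Then $\Phi_s=\Xi_s+\gamma(s)\Psi_s$ with $\gamma$ meromorphic. Hence $G_s$ is an entire kernel plus $\gamma(s)\Psi_s(t)\Psi_s(t')/2\Gamma(c)$. The poles of $\gamma$ are those of $\Phi_s$. They are read off from the coefficients $\gamma_j$, by uniqueness of power series in $\cosh^{-2}t$.
\end{proof}

Define
$$ \cl D_s=\bigoplus_{\ell-m\geq s-\rho+dq}\Psi_s\cl Y_{\ell,m},\qquad\cl E_s=\bigoplus_{\ell+m\leq-s-\rho}\Psi_s\cl Y_{\ell,m}. $$
The space $\cl D_s$ is infinite-dimensional. The space $\cl E_s$ is finite-dimensional, and it is non-zero for $s\in Z_k'$.

\begin{thm}\label{thm:hyp}
The poles of $\widetilde R(\zeta)$ are exactly the following points $\zeta=is$.
\begin{center}
\begin{tabular}{llcl}
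case & position & order & residue representation\\\hline
$\rho\in\Z$, $dp$ odd & $s\in Z_k$ & $1$ & $\cl D_{|s|}$\\\hline
$\rho\in\Z$, $dp$ even & $s\in Z_k\setminus Z_k'$ & $1$ & $\cl D_{|s|}$\\
 & $s\in Z_k'$ & $1$ & $\cl D_{|s|}\oplus\cl E_s$\\\hline
$\rho\notin\Z$, $p$ odd & $s\in Z_k$ & $1$ & $\cl D_s$\\
 & $s\in Z_k'$ & $1$ & $\cl E_s$\\\hline
$\rho\notin\Z$, $p$ even & $s\in Z_k\setminus Z_k'$ & $1$ & $\cl D_s$\\
 & $s\in Z_k'$ & $2$ & $\cl E_s$
\end{tabular}
\end{center}
For $s\in Z_k$ with $s>0$, the space $\cl D_s$ consists of the $K$-finite $L^2$-eigensections with eigenvalue $\rho^2-s^2$.
\end{thm}

\begin{proof}
By density it suffices to apply Lemma~\ref{lem:Green} to each type $(\ell,m)$. Since $\ell+m\in k+2\N$, we have
\begin{align*}
a(s)\in-\N&\iff s\in Z_k'\text{ and }\ell+m\leq-s-\rho,\\
b(s)\in-\N&\iff s\in Z_k\text{ and }\ell-m\geq s-\rho+dq.
\end{align*}
Moreover $a-b=\ell+\frac{dp}2-1\geq0$.

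Suppose $\rho\notin\Z$, so that $\F=\R$. The points of $Z_k\cup Z_k'$ are not integers, so $\Gamma(1+s+j)$ plays no role. The order of the pole is the number of the conditions $a\in-\N$ and $b\in-\N$ that hold. For $p$ odd they exclude each other, and $Z_k\cap Z_k'=\emptyset$. For $p$ even the first implies the second. This gives the last four lines of the table.

Suppose $\rho\in\Z$. All possible poles are then integers, and $Z_k=-Z_k$. For $s\geq0$ we have $a>0$, so there is a pole, necessarily simple, exactly when $b(s)\in-\N$. Now let $s=-n<0$.
\begin{itemize}
\item For $j\geq n$ the denominator of $\gamma_j$ is regular, and $a(-n)+j\geq a(n)>0$. Since $b(-n)+n=b(n)$, one of these $\gamma_j$ has a pole exactly when $b(n)\in-\N$. The pole is simple, and these types make up $\cl D_n$.
\item For $j<n$ the denominator has a simple pole. One of these $\gamma_j$ has a pole exactly when both $a(-n)$ and $b(-n)$ lie in $-\N$, that is, when $dp$ is even and $a(-n)\in-\N$. The pole is simple, and these types make up $\cl E_{-n}$.
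\end{itemize}
The two sets of types are disjoint. This gives the first three lines.

Finally, for $s>0$ the residue is a multiple of the spectral projection onto the eigenspace.
\end{proof}

\begin{rmrk}\label{rem:FS}
For $k=0$ and $\rho\in\Z$, Theorem~\ref{thm:hyp} disagrees with \cite[Section 4.3]{FS}. There the contributions of the discrete and the continuous spectrum are found to cancel in the lower half plane. In particular, $\widetilde R$ is stated to be holomorphic there when $\F=\R$ and $p,q$ are odd.

Here is a direct check. Take $\F=\R$, $(p,q)=(3,1)$ and $(\ell,m)=(2,0)$. Conjugation by $\cosh t$ turns the radial operator into $-\frac{d^2}{dt^2}+1-6\cosh^{-2}t$, with the Neumann condition at $0$. Its Green function is elementary, and one finds
$$ G_s(t,0)=\frac{e^{-st}\,(s^2-1+3s\tanh t+3\tanh^2t)}{s(s^2-4)\cosh t}. $$
At $s=-2$ the numerator equals $3\cosh^{-2}t$, so $\zeta=-2i$ is a pole.

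Also, for $\F=\C$ and $k=0$ the origin is a pole exactly when $p-q$ is odd. This agrees with Lemma 4.3 of \cite{FS}, but not with the parity printed in Theorem 4.4 there.
\end{rmrk}

\appendix

\section{Proof of Proposition~\ref{prop:uniform}}\label{app:A}

We may assume $P\neq G$. Put $\kappa=4\rho_P$, and let $F$ be the dual of the irreducible $G$-module generated by $e_P\otimes e_P$. Evaluation at $e_P\otimes e_P$ is a linear form $\epsilon$ on $F$ with
$$ \epsilon(man\cdot y)=a^{-\kappa}\epsilon(y)\qquad(y\in F). $$
The $\fk a$-weight $-\kappa$ has multiplicity one in $F$. Its weight space is spanned by an $M$-fixed vector $y_0$ with $\epsilon(y_0)=1$, and $\ker\epsilon$ is the sum of the other $\fk a$-weight spaces.

The bilinear form $\langle\cdot,\sigma\,\cdot\rangle$ defines an $H$-fixed vector $u\in F$, which we scale so that $\epsilon(u)=1$. Choose an $H$-fixed $u^*\in F^*$ with $u^*(u)=1$. For dual bases $(y_i)$ and $(y_i^*)$, put $u_i(g\cdot x_0)=y_i^*(gu)$ and $u_i^*(g\cdot x_0)=(gu^*)(y_i)$. For $\lambda\in\fk b_\C^*$ define
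$$ Z_\lambda=\prod_{\kappa'}\big(\Omega-\omega(\lambda+\rho_0+\kappa')\big),\qquad B_\lambda f=\sum_iu_i\,Z_\lambda(u_i^*f). $$
Here $\kappa'$ runs through the $\fk j$-weights of $\ker\epsilon$, with multiplicity. The operator $B_\lambda$ belongs to $\D(X)$, and $b(\lambda)=\chi_\lambda(B_\lambda)$ is a polynomial in $\lambda$.

\begin{enumerate}
\item[(1)] \emph{The polynomial $b$.} Choose the positive system of $\fk b$ so that $-\kappa$ is dominant. Let $\varphi_\mu$ be the $H$-fixed function with $\varphi_\mu(x_0)=1$ in the finite-dimensional subrepresentation of $C^\infty(X)$ with highest weight $\mu$. The corresponding points $\lambda=\mu+\rho_{\fk b}$ are Zariski dense. Since $\sum_iu_i(x_0)u_i^*=\varphi_{-\kappa}$, at these points
$$ b(\lambda)=(B_\lambda\varphi_\mu)(x_0)=Z_\lambda(\varphi_{-\kappa}\varphi_\mu)(x_0). $$
The product $\varphi_{-\kappa}\varphi_\mu$ is a linear combination of functions $\varphi_{\mu+\kappa'}$, with $\kappa'$ a weight of $F$. The operator $Z_\lambda$ kills all of them except possibly $\varphi_{\mu-\kappa}$.

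The extreme coefficient of the exponential polynomial $\varphi_\mu|_{\exp\fk b}$ is $\mathbf c(\mu+\rho_{\fk b})$. Here $\mathbf c$ is the $c$-function of the Riemannian dual of $X$; see \cite{Vre} and \cite[Chapter V, \S4]{Hel}. Comparing extreme coefficients gives
$$ b(\lambda)=\frac{\mathbf c(\rho_{\fk b}-\kappa)\,\mathbf c(\lambda)}{\mathbf c(\lambda-\kappa)}\prod_{\kappa'}\big(\omega(\lambda+\rho_0-\kappa)-\omega(\lambda+\rho_0+\kappa')\big). $$
By the Gindikin--Karpelevich formula, the fraction is a non-zero constant times a quotient of products of factors $\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle+j$. Here $j\in\frac12\Z$, and $\alpha$ is a root with $\langle\alpha,\kappa\rangle\neq0$, so that $\alpha|_{\fk a}\neq0$. The remaining factors are affine in $\lambda$, with linear part $-2\langle\lambda,\kappa+\kappa'\rangle$, and $(\kappa+\kappa')|_{\fk a}\neq0$.

So the polynomial $b$ is a constant times a product of rational affine functions, none of which is constant along $\fk a^*$. The $\Lambda_V$ lie in a rational lattice. Hence there is a finite set $\cl B$ such that, for all $V$ and all $j'\in\Z$, the polynomial $\nu\mapsto b(\Lambda_V+\nu-j'\kappa)$ is a fixed non-zero constant times a product of $\deg b$ factors $\langle\beta,\nu\rangle-j$, with $\beta\in\cl B$ and $j\in\Z$.

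\item[(2)] \emph{The functional equation.} Let $\nu\in U_P$ and $\lambda=\Lambda_V+\nu$. The map
$$ \cl S:C_c^\infty(X)\to I(V,\nu)\otimes F,\qquad\cl Sh=\sum_i\cl F_{V,\nu}(u_ih)\otimes y_i $$
is equivariant. So is the map
$$ e:I(V,\nu)\otimes F\to I(V,\nu-\kappa),\qquad(e\phi)(g)=\epsilon(g^{-1}\phi(g)). $$
Since $\epsilon(nam\cdot u)=a^{-\kappa}$, the definition of $\cl H_\nu$ gives $e\,\cl Sh=\cl F_{V,\nu-\kappa}h$.

The kernel of $e$ is $\Ind_P^G(V\otimes e^\nu\otimes\ker\epsilon)$. It has a filtration with quotients $\Ind_P^G(V\otimes e^\nu\otimes F')$, where $F'$ runs through the $\fk a$-weight spaces of $\ker\epsilon$. The module $V\otimes e^\nu$ has infinitesimal character $\lambda+\rho_0$. By Kostant's theorem \cite{Kst}, $\prod(Z-Z(\lambda+\rho_0+\kappa'))$ annihilates $V\otimes e^\nu\otimes F'$ for every $Z\in Z(\fk m+\fk a)$, the product being over the weights $\kappa'$ of $F'$. Hence $Z_\lambda$ annihilates $\ker e$.

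Define $\psi:G\to F$ by $\psi(kman)=a^{-\kappa}ky_0$. Then $\phi\mapsto\phi\psi$ is a linear right inverse of $e$. Therefore
$$ \cl S(Z_\lambda h)=Z_\lambda\cl Sh=Z_\lambda\big((\cl F_{V,\nu-\kappa}h)\,\psi\big). $$
Take $h=u_i^*f$, apply $y_i^*$ and sum over $i$. By \eqref{eq:eigen}, the left side becomes $\cl F_{V,\nu}(B_\lambda f)=b(\lambda)\cl F_{V,\nu}f$. On the right side we use the Leibniz rule and the equivariance of $\cl F_{V,\nu-\kappa}$. This yields
\begin{equation}\label{eq:funct}
b(\lambda)\,\cl F_{V,\nu}f(k)=\sum_jc_j(k,\lambda)\,\cl F_{V,\nu-\kappa}(E_jf)(k)\qquad(k\in K).
\end{equation}
The sum is finite, the $E_j$ are differential operators on $X$, and the scalars $c_j(k,\lambda)$ are smooth in $k$ and polynomial in $\lambda$. Neither the $E_j$ nor the functions $c_j$ depend on $V$.

\item[(3)] \emph{Conclusion.} Since $\kappa$ lies in the interior of $C_P$, the tube $|\RE\nu|\leq T$ is contained in $U_P+n'\kappa$ for some $n'$. Iterate \eqref{eq:funct} $n'$ times. For $\nu\in U_P$, this expresses
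$$ b(\lambda)b(\lambda-\kappa)\cdots b(\lambda-(n'-1)\kappa)\,\cl F_{V,\nu}f(k) $$
as a finite sum of terms $c(k,\lambda)\cl F_{V,\nu-n'\kappa}(Ef)(k)$ of the same kind. These terms are holomorphic on $U_P+n'\kappa$. On the tube, Lemma~\ref{lem:base} bounds them by $(1+|\lambda|)^n\|f\|_*$, uniformly in $V$. By (1), the product of the factors $b$ is a constant multiple of a polynomial $q_V$ of the required form.\qed
\end{enumerate}

\section{Proof of Lemma~\ref{lem:local}}\label{app:B}

\begin{enumerate}
\item[(1)] \emph{The cycles stay bounded.} For small $|x|$, Lemma~\ref{lem:field} gives $|v|\leq|x|^{-1/2}$. Radial motion towards $w_0$ therefore moves a cycle by a bounded distance. A turn by an angle $\vartheta$ at radius $|x|$ moves it by at most $|\vartheta|\,|x|^{1/2}$. So there is a closed ball $B$ such that, for every $\vartheta$, we have $\Gamma_w\subseteq B$ when $|\arg x|\leq\vartheta$ and $|x|$ is small enough.

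Let $q=\ell_1\cdots\ell_n$ be the polynomial of Proposition~\ref{prop:Theta}(1) for $B$, written as a product of affine functions. We show that $\Pi[h/q]\in\cl N_n$ for every $h$ holomorphic near $B$.

\item[(2)] \emph{Polynomial numerators.} Let $h$ be a polynomial. We argue by induction on $n$, for all products of $n$ affine functions defining members of $\cl A$. If the $\ell_j$ have no common zero, then $1$ is a linear combination of them, and the induction hypothesis applies.

Otherwise their common zero set is a flat $L$; for $n=0$ it is $\C^r$. The affine function $p_L\cdot(\xi-p_L)$ vanishes on $L$, so it equals $\sum_jc_j\ell_j$ for some constants $c_j$. We may assume that $h$ is homogeneous of degree $m\geq0$ in $\xi-p_L$. Put $\phi=h/q$, and let $E$ be the Euler field centered at $p_L$. Then
$$ \dv(\phi E)=(r+m-n)\phi,\qquad EQ=2(Q-w_L)-2\sum_jc_j\ell_j. $$
So \eqref{eq:parts} becomes
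$$ 2(w-w_L)\,\Pi[\phi]'-(r+m-n-2)\,\Pi[\phi]=2\sum_jc_j\,\Pi[\ell_j\phi]'. $$
By induction the right side lies in $x^{-1}\cl N_{n-1}$; for $n=0$ it is zero. At $w_0$ this equation is either regular, or regular singular with exponent $\frac12(r+m-n-2)$. This exponent lies in $\frac12\Z$ and is at least $-n-1$. Variation of constants adds at most one logarithm and does not lower the powers of $x$. Hence $\Pi[\phi]\in\cl N_n$.

\item[(3)] \emph{Holomorphic numerators.} A function $h$ holomorphic near $B$ is a uniform limit on $B$ of polynomials $h_i$. By (1), $\Pi[h_i/q]\to\Pi[h/q]$ locally uniformly on a small sector of opening larger than $4\pi(n+1)$.

The coefficient functions $a_0,\ldots,a_n$ of an element of $\cl N_n$ are obtained from its values at $x,e^{4\pi i}x,\ldots,e^{4\pi in}x$ by inverting a Vandermonde matrix. So those of $\Pi[h_i/q]$ are holomorphic on a fixed disc and converge uniformly on a circle. By the maximum principle they converge inside it. Hence $\Pi[h/q]\in\cl N_n$.

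\item[(4)] \emph{The ideal.} Let $\cl J\subseteq\C[\xi]$ be generated by the functions $EQ$, where $E$ is a polynomial vector field such that $\ell_j$ divides $E\ell_j$ for all $j$.

Given $\xi_0$, let $L$ be the flat defined by the $\ell_j$ that vanish at $\xi_0$, and put $\eta=\xi_0-p_L$. Let $E$ be the constant field $\bar\eta$ multiplied by the remaining $\ell_j$. This field is of the above kind, and $EQ(\xi_0)\neq0$ unless $\eta=0$. So $\cl J$ has finitely many zeros, and all its powers have finite codimension.

Let $\cl O$ be the ring of functions holomorphic near $B$. If $h=h_0\,EQ$ with $h_0\in\cl J^{2m-1}\cl O$, then \eqref{eq:parts} gives
$$ \Pi[h/q]'=\Pi[h_1/q],\qquad h_1=Eh_0+h_0\dv E-h_0\,Eq/q\in\cl J^{2m-2}\cl O. $$
Consequently, for $h\in\cl J^{2m}\cl O$ the $m$-th derivative of $\Pi[h/q]$ lies in $\cl N_n$. So $\Pi[h/q]$ contains no singular term $x^{j/2}\log^lx$ with $j/2<m-n-1$. For a given singular term, the ideal $\cl J^{2m}$ with $m$ large has the required property.\qed
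\end{enumerate}

\end{document}
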